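\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kp}{K^{\perp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Surfaces of Arbitrary Codimension Pinched by Normal Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-dependent pinching estimate is used to enlarge the class of surfaces known to contract to round points under mean curvature flow. The result contains the convergence theorem of Baker and Nguyen and holds in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

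This paper concerns closed surfaces moving by mean curvature in Euclidean space of any dimension. Extending Huisken's theorem on convex hypersurfaces \cite{Hu1}, Andrews and Baker \cite{AB} proved that a surface with $H\neq0$ and $|A|^2\le\frac23|H|^2$ contracts to a round point. For surfaces in $\R^4$ with $H\ne0$, the main theorem of Baker and Nguyen \cite{BN} asserts convergence under the condition
\begin{equation}\label{BN}
|A|^2+2\big(1-\tfrac43k\big)|\Kp|\le k|H|^2,\qquad k\le\tfrac{29}{40},
\end{equation}
where $\Kp$ is the normal curvature. Pu, Su and Xu \cite{PSX} carried this over to space forms and noted that it covers surfaces in $\R^4$ with $H\neq0$ and $|A|^2\le\frac{89}{124}|H|^2$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Sigma_0=F_0(\Sigma^2)$ be a closed connected surface smoothly immersed in $\R^{2+d}$, $d\ge2$. Suppose that
\[
|A|^2+2(3-4k)|\Kp|\le k|H|^2\quad\text{for some}\quad k<k_*:=\frac{299-13\sqrt{13}}{344}=0.7329\ldots
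\]
Then the mean curvature flow $F$ of $\Sigma_0$ contracts to a point $x_0$ at a finite time $T$, and $(F-x_0)/\sqrt{4(T-t)}$ converges smoothly to a unit sphere in a three-dimensional subspace.
\end{theorem}

Condition \eqref{BN} implies this hypothesis with $k=\frac{85}{116}<k_*$; see Section 2. Thus the pinching is strictly weaker than in \cite{BN}, the codimension is unrestricted, and $H$ is allowed to vanish. The theorem also closes a gap. For $k=\frac{29}{40}$ the reaction terms of \eqref{BN}, whose sign is checked numerically in \cite{BN} and then used in \cite{PSX}, are positive at some boundary points (Remarks \ref{rem}). We use no result from either paper.

The same method gives a theorem with no normal curvature term.

\begin{theorem}\label{scalar}
The conclusion of Theorem \ref{main} holds, in every codimension, if instead $|A|^2\le k|H|^2$ for some $k<\frac{23}{32}$.
\end{theorem}

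Both theorems are false for $k=\frac34$. The Whitney sphere in $\R^4$ satisfies $|A|^2=\frac34|H|^2$ and develops a type II singularity \cite{SS}. We have not been able to decide whether they hold for all $k<\frac34$.

We do not claim that either hypothesis is preserved. Instead we follow the trajectories of the reaction equation that start on the boundary of the initial cone and approach the cone $|A|^2=\frac34|H|^2$. To each we attach a moving quadric whose gradient terms have the right sign. These quadrics cut out a preserved set that depends on time and is not a cone. The idea is modelled on Hamilton's maximum principle \cite{Ha1} and the Hamilton--Ivey estimate \cite{Ha2,Iv}. Chow \cite{Ch} has recently used families of quadrics and time-independent pinching sets for high codimension flows of dimension at least ten.

\section{Notation and preliminary results}

We use the space-time connections of \cite{AB}. In an orthonormal tangent frame, the second fundamental form is determined by the normal vectors
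\[
h=H/\sqrt8,\qquad X=\tfrac12(A_{11}-A_{22}),\qquad Y=A_{12}.
\]
The symmetric endomorphisms
\[
M=X\otimes X+Y\otimes Y,\qquad G=M-h\otimes h
\]
of the normal space do not depend on the frame. After rotating the frame we have $X=r_1\nu_1$ and $Y=r_2\nu_2$, with $\nu_1,\nu_2$ orthonormal and $r_1\ge r_2\ge0$. Put
\begin{gather*}
m=r_1^2+r_2^2,\qquad \sigma=r_1r_2,\qquad N=r_1+r_2,\\
Q=\tr G=m-|h|^2,\qquad f=\lambda_{\max}(G),\qquad g=f-Q .
\end{gather*}
Interlacing of eigenvalues gives $r_2^2\le f\le r_1^2$. The length of the normal curvature is $|\Kp|=2\sigma$, which equals $|R^\perp_{1234}|$ when $d=2$. We also have
\[
|A|^2=2m+4|h|^2,\qquad K=2|h|^2-m,\qquad 2Q=|A|^2-\tfrac34|H|^2 .
\]

The hypotheses weaken as $k$ increases, so we assume $k>\frac12$. Each then has the form
\begin{equation}\label{hyp}
Q+b\,\ell^2\le0\quad\text{for some } b>b_0 .
\end{equation}
In Theorem \ref{main}, $\ell=N$, $b=\frac{3-4k}{4k-2}$ and $b_0=\frac{13\sqrt{13}-35}{162}$. In Theorem \ref{scalar}, $\ell=|h|$, $b=3-4k$ and $b_0=\frac18$. Condition \eqref{BN} gives $m+\frac1{15}\sigma\le\frac9{10}|h|^2$. As $2\sigma\le m$, this implies $Q+\frac2{27}N^2\le0$, which is the case $k=\frac{85}{116}$ of Theorem \ref{main}.

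The flow exists on a finite maximal interval $[0,T)$, and $\max|A|\to\infty$ as $t\to T$ \cite{AB}. The evolution equation $(\nabla_t-\Delta)A=V(A)$ of \cite{AB} has reaction terms
\begin{equation}\label{ode}
\dot h=4|h|^2h+2Mh,\qquad \dot X=4\ip Xh h+4mX-2MX,
\end{equation}
and $Y$ obeys the same equation as $X$. Following \cite{Hu1}, write
\[
\nabla_kA_{ij}=\tfrac14(\delta_{ij}\nabla_kH+\delta_{ik}\nabla_jH+\delta_{jk}\nabla_iH)+S_{ijk}.
\]
By the Codazzi equation $S$ is symmetric and traceless. Hence, for every normal vector $\xi$,
\begin{equation}\label{grad}
\sum_k\Big(\ip{\nabla_kX}\xi^2+\ip{\nabla_kY}\xi^2-\ip{\nabla_kh}\xi^2\Big)=\tfrac12|\ip S\xi|^2\ge0 .
\end{equation}

The functions $f$, $|h|$ and $N$ are the maxima of the polynomials
\begin{equation}\label{support}
G(\xi,\xi),\qquad \ip h\nu,\qquad \ip X{\nu_1}+\ip Y{\nu_2}
\end{equation}
over unit normals $\xi,\nu$ and orthonormal pairs $\nu_1,\nu_2$. To apply the maximum principle at a point, we replace each function by a maximising polynomial and extend the frames by parallel transport in space and time. This gives a smooth function touching the original one from below. We write $\dot f$, $|h|^{\displaystyle\cdot}$ and $\dot N$ for the derivatives of these polynomials along \eqref{ode}, using for $N$ the pair $\nu_1,\nu_2$ chosen above.

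\begin{lemma}\label{strict}
\textup{(i)} If $Q\le-c|A|^2$ on $\Sigma\times[0,t_1]$ for some $c>0$, then $Q<0$ on $\Sigma\times(0,t_1]$.

\textup{(ii)} If \eqref{hyp} holds at $t=0$, then $Q+b_0\ell^2<0$ for all small $t>0$.
\end{lemma}

\begin{proof}
(i) By \eqref{grad}, $(\partial_t-\Delta)Q\le C|A|^4\le-C'Q$. A closed surface is not totally geodesic, so the strong maximum principle gives the claim.

(ii) Let $U=Q+(b-\Lambda t)\ell^2$, for times $t\le T/2$ with $b-\Lambda t>b_0$. Where $U\ge0$ we have $|A|^2\le C(U+\ell^2)$. The gradient terms of $U$ are non-positive, by \eqref{grad} and because the square of a linear function is convex. So $(\partial_t-\Delta)U\le C(U+\ell^2)-\Lambda\ell^2$ at such points, with $C$ independent of $\Lambda$. For $\Lambda\ge C$ the maximum principle gives $U\le0$. Part (i) now gives $Q<0$, and these two inequalities imply (ii).
\end{proof}

After restarting the flow at a small positive time, we may therefore assume
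\begin{equation}\label{initial}
Q+b_0\ell^2<0\quad\text{at }t=0 .
\end{equation}

\section{Evolution of the pinching quantities}

We first bound the reaction terms by expressions that do not depend on the codimension.

\begin{proposition}\label{reduce}
Suppose $Q\le0$, and set $\Theta=m^2-\sigma^2-Qm-fg$. Then
\begin{align*}
\dot Q&\le4\sigma^2+12Qm-4fg-8Q^2, & \dot f&\le8mf-4f^2,\\
\dot N&\le6N^3-14N\sigma-4QN+\tfrac4N(\sigma-g)(\sigma+f), & |h|^{\displaystyle\cdot}&\le4|h|^3+2\Theta/|h|,
\end{align*}
where the last two estimates require $N>0$ and $h\ne0$ respectively.
\end{proposition}

\begin{proof}
Let $h_i=\ip h{\nu_i}$ and
\[
\widetilde G=r_2^2I+(r_1^2-r_2^2)\nu_1\otimes\nu_1-h\otimes h\ \ge\ G.
\]
On a plane containing $\nu_1$ and $h$, the characteristic polynomial of $\widetilde G$ is
\[
(r_1^2-\lambda)(r_2^2-|h|^2-\lambda)+(r_1^2-r_2^2)h_1^2 .
\]
Its roots satisfy $\lambda_-\le r_2^2\le\lambda_+$, and all other eigenvalues of $\widetilde G$ equal $r_2^2$. So $\lambda_-\le f\le\lambda_+$, which gives
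\[
(r_1^2-r_2^2)h_1^2\le(r_1^2-f)(r_1^2+g).
\]
Since $h_1^2+h_2^2\le|h|^2$, it follows that
\[
M(h,h)\le r_2^2|h|^2+(r_1^2-f)(r_1^2+g)=\Theta,\qquad N(r_1h_1^2+r_2h_2^2)\le\sigma|h|^2+\Theta .
\]
If $G\xi=f\xi$ and $|\xi|=1$, then \eqref{ode} yields
\begin{align*}
\dot Q&=4M(h,h)-4(m^2-2\sigma^2)+8Q(m+|h|^2),\\
\dot f&=8mf-4f^2+(8Q-4f)\ip h\xi^2,\\
\dot N&=4(r_1h_1^2+r_2h_2^2)+2N(m+\sigma),\\
|h|^{\displaystyle\cdot}&=4|h|^3+2M(h,h)/|h| .
\end{align*}
Insert the two bounds and use $|h|^2=m-Q$ and $m=N^2-2\sigma$.
\end{proof}

The extremal case is the \emph{model tensor} $h=\eta\nu_1$, $X=a\nu_1$, $Y=c\nu_2$ with $a,c\ge0$ and $Q\le0$. It has
\[
f=c^2,\qquad g=\eta^2-a^2,\qquad \sigma=ac,\qquad N=a+c.
\]
For such tensors \eqref{ode} becomes
\begin{equation}\label{model}
\begin{gathered}
\dot\eta=\eta(4\eta^2+2a^2),\qquad \dot a=a(4g+6a^2+4f),\qquad \dot c=c(4a^2+2f),\\
\dot f=4f^2+8a^2f,\qquad \dot g=8g^2+12a^2g-8a^2f,
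\end{gathered}
\end{equation}
and the four estimates of Proposition \ref{reduce} are equalities.

For $0<w\le\frac14$ put
\[
a_0=1-w,\qquad f_0=w(1+w),\qquad c_0=\sqrt{f_0},\qquad g_0=w(2-w),\qquad p=a_0+c_0 .
\]
The curve $(\eta,a,c)=\rho\,(1,a_0,c_0)$ solves \eqref{model} provided
\begin{equation}\label{traj}
\dot w=-4w(1-w^2)\rho^2,\qquad \dot\rho=(4+2a_0^2)\rho^3 .
\end{equation}
We call these curves the \emph{reference trajectories}. Along one that starts from $w=w_0$ at time zero we have $t\rho^2=s(w)$, where
\begin{equation}\label{clock}
s'(w)=-\frac{1+(8+4a_0^2)s}{4w(1-w^2)},\qquad s(w_0)=0 .
\end{equation}
Since $8+4a_0^2\ge10$, we have $-ws'\ge\frac52s$. Hence $w^2s(w)\to\infty$ as $w\to0$.

\section{Preservation of curvature pinching}

For $0<w\le w_0$ and $\rho\ge0$ define
\[
\Phi_{w,\rho}(A)=\kappa Q+(\mu-\kappa)f+B\rho\big(\ell-\tfrac12\rho\ell_0\big)=\mu f-\kappa g+B\rho\big(\ell-\tfrac12\rho\ell_0\big).
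\]
The coefficients are the following functions of $w$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|cccccc}
&\ell&\ell_0&\kappa&\mu&B&w_0\\\hline
\text{Theorem \ref{main}}&N&p&\frac{1+3w}2&1-\frac{3w^2}{2c_0}&3w^2&\frac{5-\sqrt{13}}6\\
\text{Theorem \ref{scalar}}&|h|&1&\frac{1+2w}{2(1-w)}&1&\frac{3w^2}{1-w}&\frac14
\end{array}
\]
In both cases $\frac12\le\kappa\le\mu\le1$, and $\Phi_{w,\rho}$ vanishes at the model tensor $\rho(1,a_0,c_0)$. At $w=w_0$ we have $\mu=\kappa$ and $B/(2\kappa\ell_0)=b_0$.

\begin{proposition}\label{preserved}
Let $\rho(w,t)=\sqrt{s(w)/t}$. If \eqref{initial} holds, then $\Phi_{w,\rho(w,t)}(A)\le0$ on $\Sigma\times(0,T)$ for every $w\in(0,w_0]$. In particular, taking $w=w_0$, we have $Q\le0$.
\end{proposition}

The proof depends on an algebraic estimate. Let
\[
R=\kappa\dot Q+(\mu-\kappa)\dot f+B\rho\dot\ell
\]
be the reaction term of $\Phi$. Let $W$ be the derivative of $\Phi_{w,\rho}(A)$ when $A$ is fixed and $(w,\rho)$ moves by \eqref{traj}. Both $R$ and $W$ are homogeneous of degree four in $(A,\rho)$.

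\begin{proposition}\label{reaction}
Let $0<w<w_0$ and $\rho=1$. Suppose that
\begin{equation}\label{contact}
Q\le0,\qquad \Phi=0,\qquad W=-\frac{B}{2s(w)}(\ell-\ell_0).
\end{equation}
Then $R+W\le0$. In the case $\ell=|h|$ we also have $B\le\kappa|h|$.
\end{proposition}

\begin{proof}[Proof for $\ell=|h|$]
Let $\eta=|h|$. As $f\le m\le\eta^2$, we have
\[
0=\Phi\le(1-\kappa)\eta^2-B(\tfrac12-\eta).
\]
Note that $\kappa\ge4B$. If $B>\kappa\eta$, then $\eta<\frac14$ and $B(\frac12-\eta)>\kappa\eta^2\ge(1-\kappa)\eta^2$, which is impossible. So $B\le\kappa\eta$.

Fix $f,g,\eta$, and therefore $m$. In the bound for $R$ from Proposition \ref{reduce}, $\sigma$ appears only in the term $(4\kappa-2B/\eta)\sigma^2$. The coefficient is positive and $\sigma^2\le f(m-f)$. It therefore suffices to treat the model tensor with the same $f,g,\eta$.

Put $u=\eta-1\ge-1$. Because $\Phi=0$, there is a number $y$ with
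\[
g=g_0(1+2u)-2wy,\qquad f=f_0(1+2u)-2\kappa wy .
\]
Substituting in \eqref{model} and \eqref{traj}, with $a^2=\eta^2-g$, gives
\begin{align*}
W&=2B\big[(3-g_0)u-2(1+w)y\big],\\
R+W&=2B\big[(1+4w)u^3-4\kappa u^2y-2(1-w)(2-w)u^2+2(2+w)uy-4\kappa y^2\big].
\end{align*}
This settles the case $u=0$. Otherwise let $z=y/u$. By \eqref{contact} we have $Wu\le0$, and $3-g_0\ge2(1+w)$, so $z\ge1$. Thus $1+4w-4\kappa z<0$, and $u\ge-1$ implies
\[
\frac{R+W}{2Bu^2}\le-4\kappa z^2+2(2+w+2\kappa)z-(5-2w+2w^2).
\]
This quadratic in $z$ is negative, because for $w\le\frac14$
\[
(1-w)^2\big[4\kappa(5-2w+2w^2)-(2+w+2\kappa)^2\big]=1-15w^2+14w^3-9w^4>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof for $\ell=N$]
Here $w_0=0.23240\ldots$. Put
\[
\varepsilon=1-\mu=\frac B{2c_0},\qquad \beta=\frac{1-3w}{1+3w},\qquad \omega=\frac{\mu-\kappa}B\ge0 .
\]
Each quantity in the following list is monotone on $(0,w_0]$, and its bound is obtained by evaluating at $w_0$:
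\begin{equation}\label{numbers}
\begin{gathered}
a_0\ge0.767,\quad \beta\ge0.178,\quad p\le1.303,\quad \frac w{c_0}\le0.435,\quad \frac{wa_0}{c_0}\le\frac13,\quad \frac B\kappa\le0.191,\\
\frac{4\kappa c_0}B\ge11.2,\quad \frac B{\kappa c_0^2}\le\frac23,\quad \frac\varepsilon{c_0^2}\le0.53,\quad \varepsilon\Big(\frac{16}\kappa-4\Big)\le2.3 .
\end{gathered}
\end{equation}
We have $N>0$, since otherwise $f=0$ and $\Phi<0$. Define
\[
c=\sqrt f,\quad a=N-c\ge0,\quad \alpha=a-a_0,\quad \gamma=c-c_0,\quad \delta=N-p,\quad x=\frac{f-f_0}w .
\]
Thus $\delta=\alpha+\gamma$ and $\gamma=wx/(c+c_0)$. In particular
\begin{equation}\label{gammax}
|\gamma|\le0.435|x|,\qquad\text{and}\qquad 0\le\gamma\le0.218x\ \text{ if }x\ge0 .
\end{equation}

\emph{Step 1: the two extreme values of $\sigma$.}
Fix $f,g,N$. As $r_2\le c\le r_1$, we have $0\le\sigma\le ac$. With $m=N^2-2\sigma$, the bound for $R+W$ from Proposition \ref{reduce} is a convex quadratic in $\sigma$. Denote its value at $\sigma=ac$ by $E$ and its value at $\sigma=0$ by $E+D$. We must prove
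\[
E\le0\qquad\text{and}\qquad E+D\le0 .
\]
The number $E$ is the value of $R+W$ at the model tensor. Using $\Phi=0$ to eliminate $\kappa Q$, we find
\begin{equation}\label{D}
\frac DB=ac\Big(L-\frac{4\kappa}Bac\Big),\qquad L=12p-10N-4c+\frac{4g}N-8\omega c^2 .
\end{equation}
Since $\kappa g=\mu f+B(N-p/2)$ and $f\le cN$,
\begin{equation}\label{L}
L\le12p-10N+\frac{4B}\kappa\Big(1-\frac p{2N}\Big)+\frac{4\omega B}\kappa c-8\omega c^2 .
\end{equation}

\emph{Step 2: the contact condition.}
By \eqref{traj},
\[
\dot\mu=2\varepsilon(1-w)(3+2w),\quad \dot\kappa=-6w(1-w^2),\quad (B\rho)^{\displaystyle\cdot}=-B(2+4w-10w^2).
\]
At the reference point $(1,a_0,c_0)$, \eqref{model} gives $R=0$. Hence $W=0$ there, as $\Phi$ vanishes along the trajectory. So in general
\[
W=\dot\mu(f-f_0)-\dot\kappa(g-g_0)+(B\rho)^{\displaystyle\cdot}\delta.
\]
Inserting $\kappa(g-g_0)=\mu wx+B\delta$ gives $W=B(zx-n\delta)$, where
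\[
z=\frac{1-w}{1+3w}\Big(4(1+w)+\frac w{c_0}(3+5w)\Big),\qquad n=\frac{2-2w+2w^2-18w^3}{1+3w}.
\]
Thus \eqref{contact} says that $zx=(n-\frac1{2s})\delta$. Since $(1+3w)z\ge4(1-w^2)$, we have $z\ge2n$. Therefore
\begin{equation}\label{slope}
x\delta\le\tfrac12\delta^2,\qquad\text{and}\qquad x=0\ \text{ if }\delta=0 .
\end{equation}

By \eqref{clock}, $-\frac d{dw}\log(1+12s)\le3.2/w$, so $12s\le(w_0/w)^{3.2}-1$. For $w\ge\frac17$ this gives $\frac1{2s}>1.5>n$. For $w\ge\frac15$ it gives $\frac1{2s}>9.7$, while $n\le1.25$ and $z\le3.38$. Consequently, when $\delta\le0$,
\begin{equation}\label{early}
x\ge0\ \text{ if }w\ge\tfrac17,\qquad x\ge2.5|\delta|\ \text{ if }w\ge\tfrac15 .
\end{equation}

\emph{Step 3: a formula for $E$.}
On model tensors
\[
\Phi=\big[f-\kappa g+B\rho(a-\tfrac12\rho a_0)\big]-\varepsilon(c-\rho c_0)^2 .
\]
At $\rho=1$, the derivative of the square bracket along \eqref{model} and \eqref{traj} is
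\begin{align*}
\Pi(g)&=4f^2-8\kappa g^2+a^2\big(8(1+\kappa)f-12\kappa g\big)+Ba(4g+6a^2+4f)\\
&\quad+6w(1-w^2)(g-g_0)-B(2+4w-10w^2)\alpha .
\end{align*}
Let $\hat g=g+\varepsilon\gamma^2/\kappa=g_0+(wx+B\alpha)/\kappa$. Expanding, we obtain
\begin{align*}
\Pi(\hat g)&=B\big[-\tfrac13(4+8\beta)x^2+4(a+\beta)\alpha x-\big(6a+2(1+w)\beta\big)\alpha^2\big],\\
\Pi(g)-\Pi(\hat g)&=\varepsilon\gamma^2\big[8(g+\hat g)+12a^2-4B\alpha/\kappa-12w(1-w)\big].
\end{align*}
The derivative of $\varepsilon(c-\rho c_0)^2$ is
\[
\varepsilon\gamma^2\big[4(c^2+cc_0+c_0^2)+8a^2-2(1-w)(3+2w)\big]+4B(a+a_0)\alpha\gamma .
\]
Altogether,
\begin{equation}\label{E}
\frac EB=-\tfrac13(4+8\beta)x^2+J\alpha x-\big(6a+2(1+w)\beta\big)\alpha^2+\frac{\Gamma\gamma^2}{2c_0},
\end{equation}
where
\begin{align*}
J&=4(a+\beta)-\frac{4w(a+a_0)}{c+c_0},\\
\Gamma&=4a^2+8(g+\hat g)-4(c^2+cc_0+c_0^2)-\frac{4B\alpha}\kappa+(1-w)(6-8w).
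\end{align*}
Using $g\le\hat g$, and then treating $c\ge c_0$ and $c\le c_0$ separately, we get
\begin{align*}
\Gamma&\le10+2w-12w^2-4cc_0+\big(\tfrac{16}\kappa-4\big)(f-f_0)+\big(4(a+a_0)+\tfrac{12B}\kappa\big)\alpha\\
&\le10+\big(\tfrac{16}\kappa-4\big)(f-f_0)_++(8a+2.3)\alpha_+ .
\end{align*}
With $\tau=c_0/(c+c_0)$, the bounds \eqref{numbers} now give
\begin{equation}\label{Gamma}
\frac{\Gamma\gamma^2}{2c_0}\le\frac{x^2}3\big[5.3\tau^2+2.3(1-2\tau)_+\big]+(8a+2.3)\alpha_+\frac{\gamma^2}{2c_0}.
\end{equation}
The square bracket is convex in $\tau$. It is always at most $5.3<4+8\beta$, and it is at most $2.3$ when $c\ge0.66c_0$.

\emph{Step 4: the case $\alpha>0$.}
Here $\delta\ge0$. Indeed, if $\delta<0$, then $x<0$ and $|\delta|<|\gamma|\le0.435|x|$, contrary to \eqref{slope}. Maximising the last two terms of \eqref{L} over $c$, and using $\omega B\le\kappa$, we find
\[
L\le2p+4.5B/\kappa<3.5.
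\]
Since $a\ge0.767$, \eqref{numbers} and \eqref{D} yield
\begin{equation}\label{Dpos}
D\le0\ \text{ if }c\ge\tfrac12c_0,\qquad \frac DB\le\frac{3.5^2B}{16\kappa}\le0.52c_0^2\le2.5\gamma^2\ \text{ if }c\le\tfrac12c_0 .
\end{equation}

Suppose $x\le0$. Then $|\gamma|\le\min(\alpha,c_0)$, so the last term of \eqref{Gamma} is at most $(4a+1.15)\alpha^2\le6a\alpha^2$. Also $J\ge4\beta+0.52a\ge1.1$. Hence
\[
E/B\le-1.1\alpha|x|\le-2.5\gamma^2,
\]
which suffices by \eqref{Dpos}.

Suppose $x>0$, so that $D\le0$. From $2x\le\delta\le\alpha+0.218x$ we get $x\le0.57\alpha$. Moreover $\gamma^2\le wx$, so $\gamma^2/(2c_0)\le0.218x$. Hence
\[
E/B\le\Big(0.57\big[4(a+\beta)+0.218(8a+2.3)\big]-6a-2\beta\Big)\alpha^2\le0 .
\]

\emph{Step 5: the case $\alpha\le0$.}
Here $\delta\le0$. Otherwise $0<\delta\le\gamma\le0.218x$, contrary to \eqref{slope}. So \eqref{slope} gives $x\ge\delta/2\ge-p/2$. As $c_0\le2w+\frac18(1+w)$, it follows that
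\[
f\ge\tfrac12w(1+3w-c_0)\ge\tfrac7{16}f_0 .
\]
Thus $c\ge0.66c_0$, and \eqref{E} and \eqref{Gamma} give
\[
E/B\le-\tfrac13(1.7+8\beta)x^2+J\alpha x-\big(6a+2(1+w)\beta\big)\alpha^2 .
\]
If $x\ge0$, then $J\ge4\beta-2wa_0/c_0>0$, and the middle term can be dropped. We obtain $E/B\le-\varphi(a)\alpha^2$ as follows.
\begin{enumerate}
\item If $x\ge0$ and $w\ge\frac15$, then $|\alpha|=|\delta|+\gamma\le0.618x$ by \eqref{gammax} and \eqref{early}. So $x\ge1.61|\alpha|$, and we may take $\varphi=3.1+6a$.
\item If $x\ge0$ and $w\le\frac15$, then $2(1+w)\beta\ge0.6$, and we take $\varphi=0.6+6a$.
\item If $x<0$, then $w<\frac17$ by \eqref{early}, so $\beta\ge0.4$. We use $J\le4(a+\beta)$ and maximise over $x$. By Cauchy--Schwarz,
\[
\frac{12(a+\beta)^2}{1.7+8\beta}\le\frac{12(a+\beta)^2}{2.5+6\beta}\le4.8a^2+2\beta,
\]
so we may take $\varphi=a(6-4.8a)$.
\end{enumerate}
As $a\le1$, we have $\varphi\ge0$ and $E\le0$ in each case.

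It remains to estimate $D$. Suppose that $12p+2B/\kappa\le P$ and $4\kappa c/B\ge\lambda\ge11$. Then $4\omega Bc/\kappa\le1.5\omega c^2$. Since $N\le p$, \eqref{D} and \eqref{L} give
\[
D/B\le ac\big[P-(10+\lambda)a-10c-6.5\omega c^2\big].
\]
The table lists admissible values of $P$ and $\lambda$, a lower bound for $6.5\omega c^2$, and a lower bound $\bar a$ for $a_0$. By monotonicity these are found by evaluating at $w=w_0$, $\frac15$ and $\frac17$ respectively. We use $c\ge c_0$ in the first two rows and $c\ge0.66c_0$ in the third.
\[
\begin{array}{c|cccc|cc}
&P&\lambda&6.5\omega c^2\ge&\bar a&C&a_1\\\hline
(1)&16.02&11.2&0&0.767&11.3&0.756\\
(2)&15.78&13&4c^2\ge3.2c-0.64&0.8&10.1&0.72\\
(3)&15.31&12.4&22c^2\ge11c-1.375&0.857&6&0.75
\end{array}
\]
Insert the linear lower bound and maximise the resulting quadratic over $c\ge0$. This gives
\[
D/B\le Ca(a_1-a)_+^2,
\]
with $C$ and $a_1$ as listed. So we may assume $a\le a_1$. Then
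\[
\alpha^2\ge(\bar a-a)^2\ge(a_1-a)(2\bar a-a_1-a),
\]
and $E+D\le0$ follows if $(2\bar a-a_1-a)\varphi(a)-Ca(a_1-a)\ge0$. In the three cases this expression equals
\begin{gather*}
5.3a^2-6.9748a+2.4118,\qquad 4.1a^2-2.592a+0.528,\\
a\,(4.8a^2-4.6272a+1.284).
\end{gather*}
All three quadratics have negative discriminant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{preserved}]
Fix $t_1<T$. Let $\theta=1-\epsilon e^{-\Lambda t}$ with $0<\epsilon<\frac12$, and let $\widehat A$ be the tensor with components $(\theta h,X,Y)$. We show that, for $\Lambda$ large and all small $\epsilon$,
\[
\Psi:=\sup_{0<w\le w_0}\Phi_{w,\rho(w,t)}(\widehat A)<0\quad\text{on }\Sigma\times(0,t_1].
\]
The proposition follows on letting $\epsilon\to0$. The constants below do not depend on $\epsilon$ or $\Lambda$.

We have $\Phi\le C+B\rho(C-\rho/2)$ and $B\rho^2=Bs/t$, and $Bs\to\infty$ as $w\to0$. So wherever $\Phi\ge-1$, the parameter $w$ is bounded away from zero and $\rho$ is bounded. Hence $\max(\Psi,-1)$ is continuous for $t>0$, and the supremum is attained where $\Psi>-1$.

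For the same parameters, $s(w)=t\rho^2\to0$ as $t\to0$, so $w\to w_0$. Moreover
\[
\Phi\le\kappa Q+(\mu-\kappa)f+B\ell^2/(2\ell_0),
\]
and at $w=w_0$ the right side is $\kappa(Q+b_0\ell^2)$. By \eqref{initial}, $\Psi<0$ for small $t$ if $\epsilon$ is small.

Suppose that $\Psi$ first vanishes at a point $q$ and a time $t\le t_1$, with maximising parameter $w$. Up to that time $Q(\widehat A)\le0$, that is, $m\le\theta^2|h|^2$. By Lemma \ref{strict}(i), $h(q,t)\ne0$.

We claim that $w<w_0$. If not, then $Q(\widehat A)=0$ at $(q,t)$, so $\ell(\widehat A)>0$. For $w'$ just below $w_0$, \eqref{clock} shows that $\rho(w',t)$ is comparable to $\sqrt{w_0-w'}$. The corresponding value of $\Phi$ is $B\rho\ell+O(w_0-w')>0$, which contradicts $\Psi=0$.

The $w$-derivative of $\Phi_{w,\rho(w,t)}(\widehat A)$ therefore vanishes at $(q,t)$. The relation $\rho=\rho(w,t)$ is preserved by \eqref{traj}. So $W$ equals the explicit time derivative of $\Phi$:
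\[
W=-\frac{B\rho}{2t}(\ell-\rho\ell_0).
\]
After scaling to $\rho=1$, this is \eqref{contact} for $\widehat A$. Hence $R+W\le0$ at $\widehat A$.

Now keep $w$ fixed and replace $f$ and $\ell$ by the polynomials \eqref{support}. The resulting smooth function $\phi$ is non-positive near $q$ up to time $t$ and vanishes at $(q,t)$. So $(\partial_t-\Delta)\phi\ge0$ there. Besides $R+W$, this expression has three contributions.
\begin{itemize}
\item The gradient terms are non-positive, by \eqref{grad}, $\mu\ge\kappa$ and $\theta\le1$.
\item By \eqref{ode}, the reaction terms of $(\theta h,X,Y)$ for constant $\theta$ differ from $V(\widehat A)$ by $O((1-\theta)|h|^2)$.
\item The derivative of $\phi$ in the direction $(\theta h,0,0)$ is at most $-\kappa\theta^2|h|^2$. When $\ell=|h|$ this uses $B\rho\le\kappa\theta|h|$, from Proposition \ref{reaction}. As $\theta'=\Lambda(1-\theta)$, the variation of $\theta$ contributes at most $-\frac14\Lambda(1-\theta)|h|^2$.
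\end{itemize}
Thus $0\le(C-\Lambda/4)(1-\theta)|h|^2$, which is false for $\Lambda>4C$.
\end{proof}

\begin{remarks}\label{rem}
(i) The quantity $\big(c^2-(\eta-a)(2\eta-a)\big)/(\eta a)$ is constant along \eqref{model} and vanishes on the reference trajectories. If $b<b_0$, it is positive at some model tensors with $Q+b\ell^2\le0$. Starting from these, the reaction equation drives $a/\eta$ above $1$, so it leaves the cone $Q\le0$. Larger values of $k$ therefore cannot be reached by sets that lie in this cone and are invariant under the reaction equation.

(ii) Take $k=\frac{29}{40}$ in \eqref{BN}, and the model tensor with $a=3$, $c=1$ and $|H|^2=\frac{272}3$. Equality holds in \eqref{BN}. By \eqref{model}, the reaction term of $|A|^2+\frac1{15}|\Kp|-\frac{29}{40}|H|^2$ equals $\frac{512}{15}>0$. The reaction formula in the proof of Proposition 4.1 of \cite{BN} (arXiv version) gives the same value.
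\end{remarks}

\section{Improvement of curvature pinching}

The inequality $Q\le0$ says that $f\le g$. Where the curvature is large, Proposition \ref{preserved} improves this by a factor of two.

\begin{theorem}\label{improve}
Assume \eqref{initial}. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
f\le\big(\tfrac12+\epsilon\big)g+C_\epsilon/t\quad\text{on }\Sigma\times(0,T).
\]
\end{theorem}

\begin{proof}
As $\ell\ge0$, Proposition \ref{preserved} gives $\mu f\le\kappa g+B\ell_0s/(2t)$. It remains to note that $g\ge0$ and that $\kappa/\mu\to\frac12$ as $w\to0$.
\end{proof}

Under the limiting inequality, the Willmore energy is monotone.

\begin{proposition}\label{willmore}
If a closed connected surface satisfies $2f\le g$, then $\frac d{dt}\int|H|^2\le0$ under mean curvature flow. Equality holds only for round spheres.
\end{proposition}

\begin{proof}
The evolution equations give
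\[
\frac d{dt}\int|H|^2=\int\big(32M(h,h)-2|\nabla H|^2\big).
\]
The integrated Simons identity \cite{AB} reads
\[
\int|\nabla H|^2=\int\big(|\nabla A|^2+4Km-8\sigma^2\big).
\]
In codimension two, this form of the nonlinearity was found in \cite{BN}. We now use $|\nabla A|^2=\frac34|\nabla H|^2+|S|^2$, then $M(h,h)\le\Theta$ and $\sigma^2\le f(m-f)$:
\begin{align*}
\frac d{dt}\int|H|^2&=-8\int|S|^2+32\int\big(M(h,h)-Km+2\sigma^2\big)\\
&\le-8\int|S|^2-32\int\big(m(g-2f)+f(f+g)\big)\le0 .
\end{align*}

In the case of equality, $S=0$, $f=0$ and $mg=0$. So $G=0$ on the open set $U=\{m>0\}$. At a point of $U$ choose a frame with $X=h$ and $Y=0$. Differentiating $G=0$ gives $\nabla_kX=\nabla_kH/\sqrt8$, whereas $S=0$ gives $\nabla_kX=\pm\nabla_kH/4$. Thus $\nabla H=0$ on $U$, and $m=|h|^2$ is locally constant there. Hence $U$ is empty or the whole surface.

In the second case the larger eigenvalue of $\ip AH$ defines a line field. This is impossible by Gauss--Bonnet, since $K=|h|^2>0$. So the surface is totally umbilic, and hence a round sphere.
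\end{proof}

\section{Convergence to a round point}

We finish with a blow-up argument, which uses two results on complete, connected, oriented, noncompact surfaces. If $K\ge0$, then $\int K<\infty$ by the Cohn-Vossen inequality \cite{CV}. If the surface is immersed in Euclidean space with $\int|A|^2<\infty$, then by M\"uller and \v Sver\'ak \cite[Section 4.2]{MS} it has finitely many ends, with multiplicities $d_i\ge1$, and
\begin{equation}\label{MS}
\int K=2\pi\Big(\chi-\sum d_i\Big)\le0 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{scalar}]
We may assume \eqref{initial}. Choose points $q_j$ and times $t_j\to T$ with
\[
\lambda_j:=|A|(q_j,t_j)=\max_{\Sigma\times[0,t_j]}|A|\to\infty,
\]
and consider the flows
\[
F_j(\cdot,\tau)=\lambda_j\big(F(\cdot,t_j+\tau/\lambda_j^2)-F(q_j,t_j)\big),\qquad \tau\le0 .
\]
They satisfy $|A|\le1$. By the compactness theorem in \cite{Ba}, a subsequence converges smoothly, in the pointed sense, to a complete connected flow $F_\infty$ on $(-\infty,0]$ with $|A|=1$ somewhere at $\tau=0$. By Theorem \ref{improve} the limit satisfies $2f\le g$. In particular $Q\le0$, and so $|A|^2\le6K$.

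If the limit were noncompact, the two results above would apply to its final time slice, or to the oriented double cover of that slice. We would get $\int|A|^2<\infty$, and then \eqref{MS} would force $A\equiv0$. So the limit is closed, and the convergence holds on all of $\Sigma$.

It follows that $\Sigma_{t_j}$ has diameter at most $C/\lambda_j$ and area at most $C/\lambda_j^2$. Area decreases at the rate $\int|H|^2\ge4\int K\ge8\pi$, so $T-t_j\le C/\lambda_j^2$. The convex hulls of the surfaces are nested, so they shrink to a point $x_0$ with $|x_0-F(q_j,t_j)|\le C/\lambda_j$. Along a subsequence, the images of $(x_0,T)$ under the rescalings converge to a point $(x_\infty,T_\infty)$ with $T_\infty\ge0$.

By Huisken's monotonicity formula \cite{Hu2}, which holds in every codimension \cite{Ba}, the Gaussian area of $\Sigma_t$ centred at $(x_0,T)$ has a limit as $t\to T$. The Gaussian area of $F_\infty$ centred at $(x_\infty,T_\infty)$ is therefore constant, and $F_\infty$ shrinks homothetically. Its Willmore energy is then constant, so it is a round sphere by Proposition \ref{willmore}.

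For large $j$ we conclude that $H\ne0$ and $|A|^2<\frac23|H|^2$ everywhere on $\Sigma_{t_j}$. The theorem of Andrews and Baker \cite{AB}, applied from time $t_j$, gives the stated convergence.
\end{proof}

\end{document}
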